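\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\hF}{\widehat{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frosp}{{\mathfrak{osp}}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
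\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Cl}{\mathfrak{Cl}}

\begin{document}

\title[Fine gradings over arbitrary fields]{Fine gradings on exceptional Lie superalgebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to equivalence the fine abelian group gradings on all the forms of the Lie superalgebras $D(2,1;\alpha)$, $G(3)$ and $F(4)$ over any field of characteristic not $2$. We also give complete invariants for their gradings up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the fine gradings on the exceptional Lie superalgebras $D(2,1;\alpha)$ ($\alpha\ne0,-1$), $G(3)$ and $F(4)$ of \cite{Kac} over an arbitrary field $\bF$ of characteristic different from $2$. All their \emph{forms} are included. A form is a Lie superalgebra over $\bF$ that becomes one of these over an algebraic closure, so $\alpha$ need not lie in $\bF$. In characteristic $3$ the superalgebras $G(3)$ and $F(4)$ are no longer simple, and their odd parts generate simple ideals of dimensions $24$ and $37$ (see \cite{E06}). Our results hold both for the superalgebras and for these ideals.

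We use the terminology of \cite{EK13}. A \emph{grading} on a Lie superalgebra $\frg$ by an abelian group $G$ is a decomposition $\frg=\bigoplus_{g\in G}\frg_g$ into subsuperspaces with $[\frg_g,\frg_h]\subseteq\frg_{g+h}$. It is \emph{fine} if no grading splits its components further. Two graded superalgebras are \emph{equivalent} if some isomorphism takes components onto components, and \emph{isomorphic} if this can be done preserving degrees. The \emph{type} $(n_1,n_2,\dots)$ of a grading records the number $n_d$ of components of dimension $d$.

A $G$-grading amounts to a homomorphism of affine group schemes $G^D\to\AAut\frg$, where $G^D$ is the diagonalizable group with character group $G$. The fine gradings correspond to the maximal diagonalizable subgroup schemes of $\AAut\frg$, and equivalence corresponds to conjugacy over $\bF$ \cite[\S1.4]{EK13}. The character group of such a subgroup is the \emph{universal group} of the fine grading.

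\smallskip

Over algebraically closed fields of characteristic $0$, the fine gradings on the exceptional Lie superalgebras were found by Draper, Elduque and Mart\'{\i}n-Gonz\'alez \cite{DEM}. Under the same hypothesis, Argenti, Kochetov and Yasumura \cite{AKY} computed their Weyl groups and classified all gradings up to isomorphism. The classical series are treated in \cite{HK}. Over fields that are not algebraically closed, the results we know of concern ordinary algebras, such as Cayley algebras over any field \cite{E98,EK18} and the real forms of $G_2$ and of the classical Lie algebras \cite{EK18,EKR}. Over such fields it is not enough to twist the known gradings, because a fine grading may acquire refinements when scalars are extended.

As in \cite{DEM}, we work with the even part. A grading on it extends to the superalgebra precisely when a certain graded Brauer class vanishes (compare \cite{EK21}), and the forms are described as in \cite{E04}. We then pass to a field of Laurent series, by a version of the loop construction \cite{ABFP,GiP}. There the graded condition becomes an ordinary relation in the Brauer group, and classical theorems on quadratic forms and quaternion algebras describe all its solutions. Taking leading terms produces the gradings. The lists in \cite{DEM,AKY} are not used.

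\smallskip

Section \ref{se:series} sets up the passage to Laurent series, and Section \ref{se:forms} carries out the reduction to the even part. Sections \ref{se:F4} and \ref{se:G3} treat $F(4)$ and $G(3)$. The fine gradings on the forms of $D(2,1;\alpha)$ are found in Section \ref{se:D} and sorted into equivalence classes in Section \ref{se:Dequiv}. Section \ref{se:special} specializes to algebraically closed and real closed fields. Section \ref{se:iso} gives the invariants of a grading up to isomorphism.

\smallskip

The outcome is that there are five families of fine gradings for $F(4)$ (Theorem \ref{th:F4}), two for $G(3)$ (Theorem \ref{th:G3}) and eleven for $D(2,1;\alpha)$ (Theorem \ref{th:D}), each with an explicit complete system of invariants. For $F(4)$ and $G(3)$ a fine grading stays fine over every field extension. For $D(2,1;\alpha)$ this fails in exactly four families, with universal groups $\bZ^2$, $\bZ$, $\bZ_4\times\bZ_2$ and $\bZ_4$. Over an algebraically closed field the lists of \cite{DEM} remain valid in positive characteristic, except for $\frosp(4|2)$ in characteristic $3$.

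Throughout, $\chr\bF\neq2$, $\bF_s$ is a separable closure, spaces are finite-dimensional and grading groups are finitely generated. We write $\sH$ for the hyperbolic plane and $\pf{a,b,c}$ for the Pfister form $\qf{1,a}\otimes\qf{1,b}\otimes\qf{1,c}$. The quaternion algebra $Q=(x,y)_L$ has anticommuting generators $i,j$ with $i^2=x$ and $j^2=y$. Its reduced norm is $n$, and $Q^0$ is its space of pure quaternions. The norm from an \'etale algebra to the ground field is $N$. Finally, $\Sigma(a,b,\dots)$ is the subgroup of $\bF^\times$ generated by $a,b,\dots$ and the squares.

\section{Gradings and Laurent series}\label{se:series}

\subsection{}\label{ss:basic}
A graded-simple associative algebra has the form $\End_\cD(M)$ for a graded division algebra $\cD$ and a graded $\cD$-module $M$ \cite[\S2.1]{EK13}. The grading is \emph{elementary} if $\cD=\bF$.

A \emph{graded quadratic space} is a graded space $X$ with a nondegenerate quadratic form $q$ such that $X_g\perp X_h$ unless $g+h=0$. A nonzero isotropic vector of degree $g$ belongs to a hyperbolic pair with degrees $g$ and $-g$. Hence $X$ is the orthogonal sum of graded hyperbolic planes and a graded subspace with no nonzero homogeneous isotropic vector.

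\subsection{}
Given $G$, fix an epimorphism $\pi:\bZ^m\to G$ and order $\bZ^m$ lexicographically. For a $G$-graded space $X$, let $\widehat X$ be the set of formal series
\[
x=\sum_{w\in\bZ^m}x_wz^w,\qquad x_w\in X_{\pi(w)},
\]
with well-ordered support. For $x\neq0$, let $v(x)$ be the least element of the support and let $\ell(x)=x_{v(x)}$ be the leading coefficient. It is homogeneous of degree $\pi(v(x))$.

For $X=\bF$ we obtain a field $\hF$, with exponents in $\ker\pi$. If $x_1,\dots,x_d$ is a homogeneous basis of $X$ and $\pi(w_r)=\deg x_r$, the elements $x_rz^{w_r}$ are a basis of $\widehat X$ over $\hF$. So $\widehat X$ is an $\hF$-form of $X\otimes\Omega$, where $\Omega$ is the field of all such series with scalar coefficients and exponents in $\bZ^m$. The construction commutes with tensor products, duals and multilinear maps that preserve degrees. For a bilinear product, $xy$ equals $\ell(x)\ell(y)z^{v(x)+v(y)}$ plus higher terms.

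The second part of the next lemma is the usual argument for Springer's theorem.

\begin{lemma}\label{le:hat}
\begin{enumerate}
\item A grading on a central simple algebra $A$ is elementary if and only if $\widehat A$ is split.
\item Let $X$ be a graded quadratic space with no nonzero homogeneous isotropic vector. Then $\widehat X$ is anisotropic. If $\widehat X\cong\qf{u_1,\dots,u_d}$, then $v(u_r)\in2\bZ^m$, and $X$ has a homogeneous orthogonal basis with values $\ell(u_r)$ and degrees $\pi(v(u_r)/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A=\End_\cD(M)$, then $\widehat A=\End_{\widehat\cD}(\widehat M)$. Leading coefficients show that $\widehat\cD$ has no zero divisors, so it is a division algebra of dimension $\dim_\bF\cD$ over $\hF$. This proves (1).

In (2), for $0\ne x\in\widehat X$ the series $q(x)$ starts with the nonzero term $q(\ell(x))z^{2v(x)}$. Orthogonal vectors have orthogonal leading coefficients. So the leading coefficients of an orthogonal basis of $\widehat X$ form the required basis.
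\end{proof}

\subsection{}
The following known results will be applied over $\hF$. They hold over any field $F$ of characteristic not $2$.

\begin{itemize}
\item[(P)] A nonzero anisotropic quadratic form of even dimension at most $10$, with trivial signed discriminant and trivial Clifford invariant, has dimension $8$ and is similar to a Pfister form (Pfister \cite{Pf}; see also \cite[\S X.5 and \S XII.2]{Lam}).
\item[(C)] A $3$-fold Pfister form $\rho$ is the norm of a Cayley algebra. Its nonzero values form a group and are similarity factors of $\rho$. By Cayley--Dickson doubling, $\rho\cong\pf{a,c,d}$ for some $c,d$ if $\rho$ contains $\qf{1,a}$, and $\rho\cong\pf{a,b,c}$ for some $c$ if $\rho$ contains $\qf{1,a,b}$ \cite[\S33]{KMRT}.
\item[(A)] A quaternion algebra over a quadratic \'etale $F$-algebra whose corestriction is split is extended from $F$ (Albert; see \cite[(2.22), (3.1)]{KMRT}).
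\item[(K)] A quaternion algebra over a cubic \'etale $F$-algebra $L$ whose corestriction is split has the form $(x,y)_L$ with $x\in F^\times$ and $N(y)=1$ \cite[(43.9)]{KMRT}.
\end{itemize}
We also use the projection formula: $\cores(x,y)_L$ is Brauer equivalent to $(x,N(y))_F$ if $x\in F^\times$.

\section{The forms and their gradings}\label{se:forms}

\subsection{}
A \emph{datum} $E$ is an object of one of the following three kinds. Each comes with a Lie algebra $\frs(E)$ and a central simple algebra $A(E)$ that contains $\frs(E)$ and is generated by it.

\begin{itemize}
\item For $F(4)$: a pair $(P,U)$ of quadratic spaces of dimensions $3$ and $7$, both of determinant $1$. Here $\frs(E)=\frso(P)\oplus\frso(U)$ and $A(E)=\Cl_{\bar0}(P)\otimes\Cl_{\bar0}(U)$.
\item For $G(3)$: a pair $(P,\cC)$, with $P$ as before and $\cC$ a Cayley algebra with trace zero subspace $\cC^0$. Here $\frs(E)=\frso(P)\oplus\Der\cC$ and $A(E)=\Cl_{\bar0}(P)\otimes\End(\cC^0)$.
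\item For $D(2,1;\alpha)$: a triple $(L,\bF\sigma,Q)$, where $L$ is a cubic \'etale algebra, $\sigma\in L^\times$ has trace $0$, and $Q$ is a quaternion algebra over $L$. Here $\frs(E)=Q^0$ and $A(E)=\cores_{L/\bF}Q$.
\end{itemize}
In an isomorphism of data, the isometries of $P$ and of $U$ are each taken up to sign. So these spaces contribute $\mathbf{SO}(P)$ and $\mathbf{SO}(U)$ to $\AAut E$, and $\AAut E$ is smooth in all cases.

Over $\bF_s$ we have $A(E)=\End(M)$, and the usual model of the superalgebra has even part $\frs(E)$ and odd part $M$. In the third case $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, $Q=\prod\End(V_r)$ for symplectic planes $(V_r,b_r)$, and $M=V_1\otimes V_2\otimes V_3$. The first component of $[u_1\otimes u_2\otimes u_3,v_1\otimes v_2\otimes v_3]$ is
\[
\sigma_1\,b_2(u_2,v_2)\,b_3(u_3,v_3)\bigl(b_1(u_1,\cdot)v_1+b_1(v_1,\cdot)u_1\bigr),
\]
and the other two are analogous. For $\sigma=(1,\alpha,-1-\alpha)$ this is $D(2,1;\alpha)$. In characteristic $3$, the brackets of odd elements span $\frso(U)$ in $F(4)$ and $\frso(P)\oplus\ad\cC^0$ in $G(3)$ \cite[\S4]{E06}.

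Suppose that $A(E)=\End(M)$ and $A(E')=\End(M')$. A linear bijection $f:M\to M'$ \emph{implements} an isomorphism $\varphi:E\to E'$ if conjugation by $f$ is the induced map $A(E)\to A(E')$. The next result is essentially known (see \cite{E04,GrP}). We need it for group schemes and in characteristic $3$.

\begin{proposition}\label{pr:forms}
Let $E$ be a datum with $A(E)=\End(M)$. There is a canonical line $B(E)$ of symmetric bilinear maps $M\times M\to\frs(E)$ such that each $0\neq\beta\in B(E)$ makes $\frg(E,\beta)=\frs(E)\oplus M$ a form. Every form arises in this way. The isomorphisms $\frg(E,\beta)\to\frg(E',\beta')$ are the pairs $(\varphi,f)$ such that $f$ implements $\varphi$ and $\beta'(fx,fy)=\varphi\beta(x,y)$. There is a central extension
\[
1\longrightarrow\bmu_2\longrightarrow\AAut\frg(E,\beta)\longrightarrow\AAut E\longrightarrow1.
\]
In characteristic $3$, the simple ideals of dimensions $24$ and $37$ have the same automorphism group schemes as $G(3)$ and $F(4)$, and hence the same classification of forms and gradings.
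\end{proposition}
\begin{proof}
Assume first that $\bF=\bF_s$, and let $B(E)$ be spanned by the usual bracket $\beta$. It is invariant under $\mathbf{Spin}(P)\times\mathbf{Spin}(U)$, $\mathbf{Spin}(P)\times\AAut\cC$ or $\prod\mathbf{SL}(V_r)$. A permutation of the $V_r$ preserves $B(E)$ if and only if it preserves $\bF\sigma$. So the pairs $(\varphi,f)$ that fix $\beta$ form a central extension $\mathbf H$ of $\AAut E$ by $\bmu_2$, contained in $\AAut\frg$.

The automorphism group schemes of $\frso_3$, $\frso_7$ and, if $\chr\bF\ne3$, $\Der\cC$ are $\mathbf{SO}_3$, $\mathbf{SO}_7$ and $\AAut\cC$ \cite[Chapters 3 and 4]{EK13}. Hence a point of $\AAut\frg$ acts on the even part as an automorphism $\varphi$ of $(P,U)$, $(P,\cC)$ or $Q$. Its odd part implements $\varphi$ because $\frs(E)$ generates $A(E)$. In the last case $\varphi$ then preserves $\bF\sigma$. Thus $\AAut\frg=\mathbf H$.

Three cases remain in characteristic $3$. For the ideal of dimension $24$ the same argument works, because the Lie algebra $\cC^0$ has automorphism group scheme $\AAut\cC$. Indeed, its bracket determines the norm and the product, by $[x,[x,y]]=-4n(x)y+2n(x,y)x$ and $2xy=[x,y]-n(x,y)1$. An automorphism of $G(3)$ is determined by its odd part, so $G(3)$ has the same group. For the ideal of dimension $37$, write $M=V\otimes W$ with $W$ the spin module. An automorphism that is trivial on $\frso(U)$ acts on $M$ as $f\otimes1$ with $\det f=1$, so it lies in $\mathbf H$. Since $\mathbf H$ maps onto $\mathbf{SO}(U)$, we obtain $\mathbf H$ again.

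As $\mathbf H$ is smooth, the forms of $F(4)$ and $G(3)$ split over $\bF_s$. For a form of $D(2,1;\alpha)$ the even part splits over $\bF_s$. The odd part is then $V_1\otimes V_2\otimes V_3$ by the Noether--Deuring theorem, so the $\sigma_r$ lie in $\bF_s$. The result over $\bF$ follows by Galois descent.
\end{proof}

\subsection{}
If $f$ implements $\varphi\in\Aut E$, then $\beta(fx,fy)=\lambda\,\varphi\beta(x,y)$ for a scalar $\lambda$, the \emph{multiplier} of $f$. Its square class depends only on $\varphi$. This defines a homomorphism $\delta:\Aut E\to\bF^\times/\bF^{\times2}$.

\begin{lemma}\label{le:delta}
In the three cases, $\delta(\varphi)$ is the spinor norm of $\varphi$ on $P\perp U$, on $P$, and on $(Q,\tr_{L/\bF}\circ\, n)$, respectively. In the last case $\delta(\Int u)=N(n(u))$ for $u\in Q^\times$.
\end{lemma}
\begin{proof}
In the first two cases, a rotation is implemented by an element of the even Clifford group. If its spinor norm is $\lambda$, division by $\sqrt\lambda$ puts it in the spin group, which preserves $\beta$. So the multiplier is $\lambda$.

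In the last case $\Int u$ is implemented by $u_1\otimes u_2\otimes u_3$, which is defined over $\bF$ and has multiplier $\prod\det u_r=N(n(u))$. Write $u=ww'$ with $w,w'\in Q^0$, so that $\Int u$ is the product of the $L$-linear reflections in $w$ and $w'$. Over $\bF$, the reflection in $w$ has spinor norm $\det(Lw)=N(n(w))\operatorname{disc}L$. So the formula holds for inner automorphisms.

For general $\varphi$, extend scalars to the function field of the Weil restriction of the conic of $Q$. This variety is geometrically integral, so no nonsquare of $\bF$ becomes a square. We may thus assume that $Q=\Mat_2(\bF)\otimes L$ and, by the Skolem--Noether theorem, that $\varphi=1\otimes\theta$. If $\theta^3=1$, both sides are trivial. Otherwise $\theta$ is a transposition, and it fixes $\sigma$. The corresponding transposition of the factors of $V_1\otimes V_2\otimes V_3$ commutes with the Galois action and preserves $\beta$, so $\delta(\varphi)=1$. The $(-1)$-eigenspace of $\varphi$ is similar to $(\Mat_2(\bF),\det)$ and so has determinant $1$. Hence the spinor norm is trivial too.
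\end{proof}

\subsection{}
A \emph{$G$-grading on $E$} is a homomorphism $G^D\to\AAut E$. Concretely, $P$ and $U$ are graded quadratic spaces in each of which the degrees of a homogeneous basis add up to $0$, $\cC$ and $Q$ are graded algebras, and $\sigma$ is homogeneous. Then $\widehat E$ is a datum over $\hF$. Moreover $A(\widehat E)=\widehat{A(E)}$, since both are the $\hF$-subalgebra of $A(E)\otimes\Omega$ generated by $\widehat{\frs(E)}$.

Call the grading \emph{liftable} if the induced grading on $A(E)$ is elementary. By Lemma \ref{le:hat}, this means that $A(\widehat E)$ is split. Call it \emph{faithful} if its degrees generate $G$. A homomorphism $G'\to G$ \emph{induces} a $G$-grading from a $G'$-grading. A faithful liftable grading is \emph{maximal} if it can be induced from a faithful liftable grading only by an isomorphism of groups.

An \emph{equivalence} of faithfully graded data is an isomorphism of data that transforms degrees by a group isomorphism. For a faithful liftable grading $\Gamma$ on $E$, let $S(\Gamma)\subseteq\bF^\times$ be the union of the classes $\delta(\varphi)$, where $\varphi$ runs over the self-equivalences of $(E,\Gamma)$.

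\begin{proposition}\label{pr:lift}
The fine gradings on $\frg(E,\beta)$ correspond bijectively to the maximal gradings on $E$, the latter taken up to renaming the group. Equivalent fine gradings have equivalent graded data. The fine gradings defined by the same $\Gamma$ on $\frg(E,\beta)$ and on $\frg(E,\lambda\beta)$ are equivalent if and only if $\lambda\in S(\Gamma)$.
\end{proposition}
\begin{proof}
A maximal diagonalizable subgroup of $\AAut\frg$ contains the central $\bmu_2$. So it is the preimage $D$ of a subgroup $G^D\subseteq\AAut E$, that is, of a faithful grading. We claim that such a preimage is diagonalizable if and only if the grading is liftable.

If $D$ is diagonalizable, it grades $M$ with degrees in a coset of $G$, and this grading induces the one on $A(E)$. Conversely, suppose that a $G$-grading on $M$ induces the one on $A(E)$. The line $B(E)$ is stable under $G^D$, so $\beta$ is homogeneous of some degree $g_0$. Put $\tilde G=(G\oplus\bZ g)/\bZ(2g-g_0)$ and add $g$ to the degrees in $M$. This gives a $\tilde G$-grading on $\frg$. The group $\tilde G^D$ contains $\bmu_2$ and maps onto $G^D$, so it is $D$.

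This proves the first assertion. An isomorphism $(\varphi,f)$ conjugates two such preimages if and only if $\varphi$ is an equivalence of graded data. Finally, $\varphi$ underlies an isomorphism $\frg(E,\beta)\to\frg(E,\lambda\beta)$ if and only if $\lambda\in\delta(\varphi)$.
\end{proof}

So the complete invariants of a fine grading are the class of $(E,\Gamma)$ and ``$\beta$ modulo $S(\Gamma)$''. On a fixed form, the equivalence classes with a given $\Gamma$ are parametrized by $\delta(\Aut E)$ modulo $S(\Gamma)$.

\begin{remark}\label{re:infinite}
Suppose that the fine grading refines a $\bZ$-grading whose components of odd degree make up $M$. Multiplying the component of degree $p$ by $\lambda^{\lfloor p/2\rfloor}$ shows that $S(\Gamma)=\bF^\times$. Also, $G$ has index $2$ in the universal group and contains its torsion, so the two groups are isomorphic.

This applies when a hyperbolic plane in $P$ or $U$ is graded by its own copy of $\bZ$. It also applies when a factor $\Mat_2(L_r)$ of $Q$, with $\dim L_r$ odd, is so graded. In both cases the weights on $M$ are half-odd integers. It covers every infinite group below.
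\end{remark}

\section{Fine gradings on the forms of $F(4)$}\label{se:F4}

\subsection{}
Consider the following data, with parameters in $\bF^\times$. In row (v) the parameters are $a,c_1,c_2,c_3$, and $b$ stands for $-c_1c_2c_3$.
\[
\begin{array}{c|l|l|l}
 &P&U&G\\ \hline
\text{(i)}&\sH\perp\qf{-1}&3\sH\perp\qf{-1}&\bZ^4\\
\text{(ii)}&\sH\perp\qf{-1}&\qf{a,b,c,ab,ac,bc,abc}&\bZ\times\bZ_2^3\\
\text{(iii)}&\qf{a,b,ab}&2\sH\perp\qf{a,b,ab}&\bZ^2\times\bZ_2^2\\
\text{(iv)}&\qf{a,b,ab}&\sH\perp-\qf{1,c,ac,bc,abc}&\bZ\times\bZ_2^3\\
\text{(v)}&\qf{a,b,ab}&\qf{a,c_1,ac_1,c_2,ac_2,c_3,ac_3}&\bZ_2^4
\end{array}
\]
Each hyperbolic plane is graded by its own copy of $\bZ$, with degrees $\pm1$. Each parameter $p$ has its own generator $g_p$ of order $2$. The basis vector labelled by a signed monomial has as degree the sum of the generators of the parameters in that monomial. We call these gradings \emph{standard}.

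For any datum, $P\perp-U$ has trivial signed discriminant, and its Clifford invariant is the class of $A(E)$ \cite[\S V.3]{Lam}. In the five rows this form is Witt equivalent to
\[
0,\quad-\pf{a,b,c},\quad0,\quad\pf{a,b,c},\quad-c_1\pf{a,c_1c_2,c_1c_3},
\]
so $A(E)$ is split. For a standard grading, $\widehat E$ is a datum in the same row over $\hF$, with $p$ replaced by $pz^{2w}$ where $\pi(w)=g_p$. Hence the standard gradings are liftable.

\begin{proposition}\label{pr:F4}
Every liftable grading on a datum $(P,U)$ is induced from a standard one.
\end{proposition}
\begin{proof}
Split off graded hyperbolic planes as in \ref{ss:basic}, and let $P'$ and $U'$ be what remains. The spaces $\widehat{P'}$ and $\widehat{U'}$ are anisotropic. It suffices to show that they are isometric to the diagonal parts of one row of the table, with parameters in $\hF^\times$. Indeed, Lemma \ref{le:hat} then gives homogeneous bases as in that row, with each parameter $p$ replaced by $\ell(p)$, and with $g_p$ sent to the element $\pi(v(p)/2)$, which has order at most $2$.

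Let $\rho$ be the anisotropic part of $\widehat{P'}\perp-\widehat{U'}$. By (P), either $\rho=0$ or $\rho$ is similar to a $3$-fold Pfister form. If $\rho=0$, then $\widehat{P'}\cong\widehat{U'}$, and we are in row (i) or (iii). Otherwise there are three possibilities for $(\dim P',\dim U')$.

\emph{Dimensions $(1,7)$.} The form $-\rho=\qf1\perp\widehat U$ represents $1$, so it is a Pfister form $\pf{a,b,c}$. Witt cancellation gives row (ii).

\emph{Dimensions $(3,5)$.} Write $\widehat P=\qf{a,b,ab}$. The nonzero values of $\rho$ form a coset of a group containing the squares, and they include $a$, $b$ and $ab$. So they include $1$, and $\rho$ is a Pfister form. Now $\rho\cong a\rho$ contains $\qf{1,ab,b}$. By (C), $\rho\cong\pf{ab,b,c}\cong\pf{a,b,c}$ for some $c$. Cancelling $\widehat P$ gives row (iv).

\emph{Dimensions $(3,7)$.} The form $\widehat P\perp-\widehat U$ is isotropic, so $\widehat P$ and $\widehat U$ have a common value $a\neq0$. Write $\widehat P=\qf{a,b,ab}$ and $\widehat U=\qf a\perp U_6$. Then $\rho=b\qf{1,a}\perp-U_6$. By (C), $b\rho\cong\pf{a,c,d}$ for some $c,d$. Cancellation gives $U_6\cong\qf{1,a}\otimes\qf{c_1,c_2,c_3}$, where $(c_1,c_2,c_3)=(-bc,-bd,-bcd)$. Since $b=-c_1c_2c_3$ modulo squares, this is row (v).
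\end{proof}

In a standard grading, all the components of $P$ and of $U$ are lines. If it is induced from another standard grading, the two have the same homogeneous lines. The numbers of isotropic homogeneous lines in $P$ and $U$ determine the row. So the two groups are isomorphic, and an epimorphism between them is bijective. Hence the maximal gradings are exactly the standard ones, and different rows are not equivalent.

\subsection{}\label{ss:F4equiv}
Let $T$ be the torsion subgroup of $G$, and define a homomorphism $\nu:T\to\bF^\times/\bF^{\times2}$ by $\nu(g_p)=p$. An equivalence permutes the homogeneous lines of $P$ and of $U$ and preserves their square classes. Therefore two graded data in the same row are equivalent if and only if their maps $\nu$ differ by an automorphism of $T$ that preserves the degrees occurring in $P$ and those occurring in $U$.

In rows (ii) and (iii) every automorphism does so, and the orbit of $\nu$ is determined by its image. In row (iv) the condition is to preserve the subgroup generated by $g_a$ and $g_b$. The orbit is then determined by $\Sigma(a,b)$ and $c\,\Sigma(a,b)$. In row (v), $g_a$ is the only degree common to $P$ and $U$. The condition is to fix $g_a$ and to permute the three pairs $\{g_{c_r},g_{c_r}+g_a\}$.

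We now compute $S(\Gamma)$ in row (v). The automorphisms just described are generated by the transpositions of two of the $g_{c_r}$ and the substitutions $g_{c_r}\mapsto g_{c_r}+g_a$. Each of these permutes the ten homogeneous lines as a product of two transpositions. So a self-equivalence permutes them evenly. It is thus a product of reflections in homogeneous vectors $x$ and of an even number of reflections in vectors $x-x'$, where $x$ and $x'$ are homogeneous, orthogonal and of equal value. As $q(x-x')=2q(x)$, its spinor norm lies in the group generated by the values $q(x)$. Since $b=-c_1c_2c_3$, this group is $\Sigma(-1,a,c_1,c_2,c_3)$. Conversely, the negative of the reflection in $x$, on $P$ or on $U$, is a self-equivalence with spinor norm $q(x)$.

Finally, consider in row (v) the character with value $-1$ on $g_a$ and $1$ on the $g_{c_r}$. It changes the sign of two lines in $P$ and four in $U$, so its lifts to the spin groups have squares $-1$ and $1$. It therefore lifts to an automorphism of order $4$ over $\bF_s$, and the universal group is $\bZ_4\times\bZ_2^3$. Together with Remark \ref{re:infinite}, this proves:

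\begin{theorem}\label{th:F4}
The fine gradings on the forms of $F(4)$ are those defined by rows \textup{(i)--(v)}. Different rows are not equivalent. The universal groups and complete systems of invariants under equivalence are:
\begin{itemize}
\item[(i)] $\bZ^4$; there is a single class.
\item[(ii)] $\bZ\times\bZ_2^3$; the group $\Sigma(a,b,c)$.
\item[(iii)] $\bZ^2\times\bZ_2^2$; the group $\Sigma(a,b)$.
\item[(iv)] $\bZ\times\bZ_2^3$; the group $\Sigma(a,b)$ and the coset $c\,\Sigma(a,b)$.
\item[(v)] $\bZ_4\times\bZ_2^3$; the group $\Sigma(a)$, the multiset of the three cosets $c_r\Sigma(a)$, and $\beta$ modulo $\Sigma(-1,a,c_1,c_2,c_3)$.
\end{itemize}
All these gradings remain fine over every field extension.
\end{theorem}

\section{Fine gradings on the forms of $G(3)$}\label{se:G3}

A grading on $(P,\cC)$ is liftable if and only if $\Cl_{\bar0}(\widehat P)$ is split, that is, $\widehat P$ is isotropic. By Lemma \ref{le:hat}, this means that $P$ contains a graded hyperbolic plane. So a maximal grading consists of the $\bZ$-grading on $P=\sH\perp\qf{-1}$ and a fine grading on $\cC$.

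The fine gradings on Cayley algebras over $\bF$ are known (\cite{E98}, \cite[\S3]{EK18}). They are the Cartan $\bZ^2$-grading on the split algebra and the $\bZ_2^3$-gradings given by three Cayley--Dickson generators, of norms $a,b,c$ say. In the second case the norm defines a homomorphism $\bZ_2^3\to\bF^\times/\bF^{\times2}$, and every basis of $\bZ_2^3$ gives a system of Cayley--Dickson generators. So the image of this homomorphism is a complete invariant. With Remark \ref{re:infinite} we obtain:

\begin{theorem}\label{th:G3}
Up to equivalence, the fine gradings on the forms of $G(3)$ are:
\begin{itemize}
\item[(i)] the Cartan $\bZ^3$-grading on the split form;
\item[(ii)] for each subgroup $\Sigma(a,b,c)$ of $\bF^\times$, one $\bZ\times\bZ_2^3$-grading, on the form whose Cayley algebra has norm $\pf{a,b,c}$.
\end{itemize}
They remain fine over every field extension.
\end{theorem}

\section{Fine gradings on the forms of $D(2,1;\alpha)$}\label{se:D}

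\subsection{}
Whenever $L=\bF\times K$, we write $K=\bF[s]$ with $s$ of trace $0$ and $s^2=k\in\bF^\times$. The component of $\sigma$ in $K$ is denoted by $\sigma_K$. The algebra $K$ may be split unless the contrary is stated.

A grading on $(L,\bF\sigma,Q)$ restricts to the center $L$ of $Q$. Since $\AAut L$ is an \'etale form of $S_3$, the image of $G^D$ in it is trivial, $\bmu_2$ or, if $\chr\bF\neq3$, $\bmu_3$. The element $\sigma$ is homogeneous, invertible and of trace $0$. So the support $T$ of the grading on $L$ is trivial, except in the following two cases:
\begin{itemize}
\item $T=\bZ_2$. Here $L=\bF\times K$, $\deg s$ generates $T$, and $\sigma_K\in\bF$. The superalgebra is a form of $\frosp(4|2)$.
\item $T=\bZ_3$. Here $\chr\bF\ne3$, $L=\bF[\sigma]$, $\sigma^3\in\bF$, and $\deg\sigma$ generates $T$. The superalgebra is a form of $D(2,1;\omega)$, with $\omega\in\bF_s$ a primitive cube root of $1$.
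\end{itemize}
Conversely, the condition $\sigma_K\in\bF$ allows the first grading, and the conditions $\chr\bF\neq3$, $\sigma^3\in\bF$ allow the second.

In all cases $L=\prod L_r$, where each $L_r$ is a graded field, of dimension $d_r$ say. Accordingly $Q=\prod Q_r$, and we call these the \emph{factors}. Each $Q_r$ is graded-simple. By \ref{ss:basic} there are two possibilities. Either $Q_r$ is a graded division algebra, and then $\widehat Q_r$ is a division algebra. Or $Q_r=\Mat_2(L_r)$ with homogeneous matrix units, and then $\widehat Q_r$ is split. The second case occurs precisely when $Q_r$ has a nonzero homogeneous nilpotent element.

\subsection{}
The \emph{standard} gradings are now those of the following three kinds.

\smallskip\noindent\textbf{I.} $Q=\Mat_2(L)$, with any of the gradings on $L$. If there are $e$ factors, then $G=\bZ^e\times T$, and the matrix unit $E_{12}$ of $Q_r$ has as degree the $r$th basis vector of $\bZ^e$.

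\smallskip\noindent\textbf{II.} $L=\bF\times K$ and $Q=\Mat_2(\bF)\times(-a,-b)_K$ with $a,b\in\bF^\times$, where $K$ is graded trivially or by $T=\bZ_2$. Here $G=\bZ\times\bZ_2^2\times T$. The degree of $E_{12}$ generates $\bZ$, and those of $i$ and $j$ generate $\bZ_2^2$.

\smallskip\noindent\textbf{III.} $Q=(-a,y)_L$ with $a\in\bF^\times$ and $N(y)=1$. Let $y_r,i_r,j_r$ be the components of $y,i,j$, and put $\deg i=g$ and $\deg j_r=h_r$. If $T=0$, the defining relations of $G$ are
\[
2g=2h_r=0,\qquad\textstyle\sum_r d_rh_r=0.
\]
So $G=\bZ_2^3$ if $L=\bF^3$. If $L=\bF\times K$ with $K$ a field, then $G=\bZ_2^2$ and $h_1=0$. If $L$ is a field, then $G=\bZ_2$ and $h_1=0$. We also allow $T=\bZ_2$, with
\[
y=(-1/k,\,s),\qquad 2g=4h_2=0,\qquad h_1=2h_2=\deg s,
\]
and then $G=\bZ_2\times\bZ_4$.

\smallskip

These gradings are liftable. This is clear in I. In II the second component of $\widehat Q$ is extended from $\hF$, so its corestriction is split. In III choose $w,w_r$ with $\pi(w)=g$ and $\pi(w_r)=h_r$. Then $\widehat Q$ has slots $-az^{2w}\in\hF$ and $(y_rz^{2w_r})_r$. The norm of the latter is the square of $z^{\sum d_rw_r}\in\hF$, and the projection formula applies.

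\begin{proposition}\label{pr:D}
Every liftable grading on a datum $(L,\bF\sigma,Q)$ is induced from a standard one. This can be taken of kind \textup{I} or \textup{II} if $Q$ has a nonzero homogeneous nilpotent element, and of kind \textup{III} otherwise.
\end{proposition}
\begin{proof}
If all the factors are matrix algebras, the grading is induced from kind I.

Suppose that some factors are matrix algebras and some are not. The classes $\cores\widehat Q_r$ add up to $0$, so it cannot happen that the only division factor has $d_r=1$. Hence $L=\bF\times K$ and $Q=\Mat_2(\bF)\times Q'$, where $Q'$ has no nonzero homogeneous nilpotent element. By (A), $\widehat{Q'}$ has anticommuting generators $I,J$ with squares in $\hF^\times$. Put $i=\ell(I)$ and $j=\ell(J)$. These elements anticommute. Their squares are nonzero, so they equal $\ell(I^2)$ and $\ell(J^2)$, which lie in $\bF^\times$. Thus $i$ and $j$ generate $Q'$ over $K$, and the grading is induced from kind II.

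Suppose finally that all the factors are graded division algebras. By (K), $\widehat Q$ has anticommuting generators $I$ and $J=(J_r)$ with $I^2\in\hF^\times$ and $N(J^2)=1$. Put $i=\ell(I)$, $j_r=\ell(J_r)$ and $y_r=\ell(J_r^2)$. As before, $i^2=-a\in\bF^\times$, $j_r^2=y_r$ and $ij_r=-j_ri$. The leading term of $N(J^2)$ is $\prod_rN(y_r)z^{2d_rv(J_r)}$. Hence
\[
N(y)=1,\qquad\textstyle\sum_rd_r\deg j_r=0.
\]
If $T=0$, the grading is therefore induced from kind III.

For the other cases, note that a graded division algebra has no noncentral element of degree $0$ whose square lies in $\bF^{\times2}$. If $T=\bZ_3$, then $j^3$ has degree $0$ and square $y^3=N(y)=1$, which is impossible. If $T=\bZ_2$, the homogeneous element $y_2$ lies in $\bF$ or in $\bF s$. In the first case $\deg j_1=-2\deg j_2=0$ and $j_1^2=y_2^{-2}$, again impossible. So we may rescale $s$ to get $y=(-1/k,s)$, and the grading is induced from kind III.
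\end{proof}

\subsection{}
Let a standard grading $\Gamma$ be induced from a standard grading $\Gamma'$. We determine when the epimorphism $G'\to G$ can fail to be injective. This requires $G'\not\cong G$.

\emph{Kind} I. Each $L_rE_{12}$ is a sum of components of $\Gamma$. So it is graded for $\Gamma'$, and so is the ideal $Q_r$ that it generates. Its elements are nilpotent. Hence $\Gamma'$ is of kind I with the same factors, and $G'\not\cong G$ only if $T=0\ne T'$. Such a $\Gamma'$ exists precisely when $T=0$ and one of the following holds: $L=\bF\times K$ with $K$ a field and $\sigma_K\in\bF$; or $L$ is a field, $\sigma^3\in\bF$ and $\chr\bF\ne3$.

\emph{Kind} II. In the same way, $\Mat_2(\bF)$ is a matrix factor for $\Gamma'$. The complementary ideal has no nonzero homogeneous nilpotent element for $\Gamma$, and hence none for $\Gamma'$. So $\Gamma'$ is of kind II with the same $K$. Thus $\Gamma$ is maximal unless $T=0$ and $\sigma_K\in\bF$.

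\emph{Kind} III. If $Q$ has a nonzero homogeneous nilpotent element, then $\Gamma$ is induced from a faithful grading by an infinite group, by Proposition \ref{pr:D}, and it is not maximal. This happens precisely when $h_1=0$ and the component $L_1[j_1]$ of degree $0$ in $Q_1$ is not a field, that is, $y_1\in L_1^{\times2}$.

Otherwise $\Gamma'$ is of kind III. Comparing the orders of the groups leaves one possibility: $L=\bF\times K$ with $K$ a field, $T=0$ and $T'=\bZ_2$. Then $\sigma_K\in\bF$. The generator $j_1'$ of $\Gamma'$ has degree $0$ for $\Gamma$, so $j_1'\in\bF j_1$ and $-ky_1$ is a square. Conversely, suppose that $\sigma_K\in\bF$ and that $-ky_1$ is a square. Then $N(y_2/s)$ is a square, so $y_2\in s\,\bF^\times K^{\times2}$ by Hilbert's Theorem 90. After rescaling $j_1$, $j_2$ and $s$ we have $y=(-1/k,s)$, and $\Gamma$ is not maximal.

The maximal gradings are therefore those in Table \ref{ta:D}.

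\begin{table}[ht]
\small
\begin{tabular}{r|c|c|l|l}
&Kind&$T$&Conditions&Universal group\\ \hline
1&I&$0$&$L=\bF^3$&$\bZ^3$\\
2&I&$0$&$L=\bF\times K$, $K$ a field, $\sigma_K\notin\bF$&$\bZ^2$\\
3&I&$0$&$L$ a field; $\sigma^3\notin\bF$ or $\chr\bF=3$&$\bZ$\\
4&I&$\bZ_2$&&$\bZ^2\times\bZ_2$\\
5&I&$\bZ_3$&&$\bZ\times\bZ_3$\\ \hline
6&II&$0$&$\sigma_K\notin\bF$&$\bZ\times\bZ_2^2$\\
7&II&$\bZ_2$&&$\bZ\times\bZ_2^3$\\ \hline
8&III&$0$&$L=\bF^3$&$\bZ_4\times\bZ_2^2$\\
9&III&$0$&$L=\bF\times K$, $K$ a field, $y_1\notin\bF^{\times2}$;&$\bZ_4\times\bZ_2$\\
&&&$\sigma_K\notin\bF$ or $-ky_1\notin\bF^{\times2}$&\\
10&III&$0$&$L$ a field, $y\notin L^{\times2}$&$\bZ_4$\\
11&III&$\bZ_2$&&$\bZ_4^2$
\end{tabular}
\medskip
\caption{The fine gradings on the forms of $D(2,1;\alpha)$.}\label{ta:D}
\end{table}

The universal groups in rows 1--7 are given by Remark \ref{re:infinite}. For the others we work over $\bF_s$. An inner involution that acts nontrivially on $p$ of the three ideals $\frsl(V_r)$ lifts to an automorphism with square $(-1)^p$ on $M$. The group $G^D$ contains $\Int j$, for which $p=3$. This settles rows 8--10, where $G$ is elementary. In row 11 the only nontrivial square in $G^D$ is $\Int(1,i_2)$, for which $p=2$. So the preimage of $G^D$ has order $16$, exponent $4$ and at least two nontrivial squares. It is therefore $\bZ_4^2$.

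\section{Equivalence of the fine gradings on the forms of $D(2,1;\alpha)$}\label{se:Dequiv}

\subsection{}
The eleven universal groups are pairwise nonisomorphic, so different rows are not equivalent. An equivalence of graded data restricts to an equivalence of the graded pairs $(L,\bF\sigma)$, which in row 6 respects the decomposition $L=\bF\times K$. Use such an equivalence to identify the two pairs.

\begin{lemma}\label{le:param}
Given two graded data in the same row, the identification of the pairs $(L,\bF\sigma)$ extends to an equivalence if and only if their parameters satisfy the following conditions.
\begin{itemize}
\item Rows \textup{1--5}: no condition.
\item Rows \textup{6} and \textup{7}: $\Sigma(k,a',b')=\Sigma(k,a,b)$.
\item Row \textup{8}: $a'\in a\bF^{\times2}$, and $y_r'\in y_r\Sigma(a)$ for $r=1,2,3$.
\item Row \textup{9}: $a'\in a\,\Sigma(k)$ and $y_2'\in y_2K^{\times2}\cup ay_2K^{\times2}$.
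\item Row \textup{10}: $y'\in yL^{\times2}$, and $a'/a$ is a norm of the extension $L(\sqrt y)/L$.
\item Row \textup{11}: $a'\in a\,\Sigma(k)$ and $k'\in k^{\pm1}\bF^{\times4}\cup a^2k^{\pm1}\bF^{\times4}$.
\end{itemize}
\end{lemma}
\begin{proof}
Rows 1--5 are clear. In the other rows we must find the generators $i',j'$ that define the same grading as $i,j$ up to an automorphism of $G$.

In rows 6 and 7 the grading determines the set $\{Ki,Kj,Kij\}$. So it determines the multiset of the classes of $a,b,ab$ modulo $\bF^\times\cap K^{\times2}=\Sigma(k)$. This multiset carries the same information as the group $\Sigma(k,a,b)$. Conversely, we may take as generators any two of $i,j,ij$, each multiplied by a scalar and a power of $s$.

In row 8, $g$ is the only nonzero degree occurring in all three factors. So $i'\in L^\times i$ and $j_r'\in\bF^\times i^{\epsilon_r}j_r$ with $\sum\epsilon_r$ even. Note that $(ij_r)^2=ay_r$. For the converse, write $y_r'=a^{\epsilon_r}y_r$ modulo squares. If $a$ is a square we take all $\epsilon_r=0$. If it is not, $N(y)=N(y')$ forces $\sum\epsilon_r$ to be even.

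In row 9, $g$ is the only nonzero degree in $Q_1$. So $i_2'\in Ki_2$ and $j_2'\in Kj_2\cup Kij_2$, which gives the conditions. For the converse we also need $j_1'\in\bF j_1$ with square $y_1'$ and $i_1'\in\bF[j_1]i_1$ with square $-a'$. The first exists because $N(y_2'/y_2)$ is a square. For the second, $y_1$ is a norm from $K$, so $(k,y_1)_\bF$ is split and $k$ is a norm from $\bF[j_1]$.

In row 10 the components are $L[j]$ and $L[j]i$. So $j'\in L^\times j$ and $i'\in L[j]^\times i$.

In row 11 the components of $Q_2$ are lines. Up to scalars, $i_2'$ is $i_2$ or $si_2$, and $j_2'$ is one of $j_2$, $sj_2$, $ij_2$, $sij_2$. All these choices are allowed, and they give the stated values of $a'=-(i_2')^2$ and $k'=(j_2')^4$. In $Q_1$ we take for $i_1'$ a multiple of $i_1$ or of $j_1i_1$, respectively, and for $j_1'$ a multiple of $j_1$.
\end{proof}

\subsection{}\label{ss:S}
It remains to compute $S(\Gamma)$ in rows 8--11.

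\begin{lemma}\label{le:sn}
Let $Q'=(-a,y)_K$ with $a\in\bF^\times$. Let $\psi$ be an $\bF$-automorphism of $Q'$ that fixes $i$ and preserves or interchanges $Kj$ and $Kij$. Then the spinor norm of $\psi$ on $(Q',\tr_{K/\bF}\circ\,n)$ lies in $\Sigma(a,kN(y))$.
\end{lemma}
\begin{proof}
We have $Q'=(K\perp iK)\perp(X\perp iX)$, where $X=Kj$ has determinant $kN(y)$. Left multiplication by $i$ is a similitude with factor $a$ that commutes with $\psi$. So the spinor norm of $\psi$ on $K\perp iK$ lies in $\Sigma(a)$. The same holds on $X\perp iX$ if $\psi(X)=X$.

Otherwise $\psi(j)=\kappa ij$ with $\kappa\in K$, and $\psi^2(j)=-a\kappa\psi(\kappa)j$. The coefficient has square $1$, since $\psi^2$ is $K$-linear. It also lies in $\bF$: this is clear if $\psi$ is nontrivial on $K$, and otherwise $a\kappa^2=1$. Hence $\psi^2=\pm1$ on $X$. On $X\perp iX$ we have $\psi=\tau\circ(\psi^2|_X\perp1)$, where $\tau$ is the involution that agrees with $\psi$ on $iX$. The $(-1)$-eigenspace of $\tau$ is isometric to $\qf2\otimes X$. So both factors have spinor norm in $\Sigma(\det X)$.
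\end{proof}

An $L_r$-linear automorphism $\varphi$ of $Q_r$ preserves degrees if and only if $\varphi=\Int u$ with $u$ homogeneous. Indeed, the solutions of $\varphi(x)u=ux$ $(x\in Q_r)$ form a graded $L_r$-module of rank one. Let $S_0$ be the group generated by the squares and the elements $N(n(u))$, where $u$ is homogeneous and invertible in some factor. Then $S_0\subseteq S(\Gamma)$. From $n(i)=a$ and $n(j_r)=-y_r$ we obtain:
\[
\begin{array}{c|l}
\text{Row}&S_0\\ \hline
8&\Sigma(-1,a,y_1,y_2)\\
9&\Sigma(-1,a)\,N\bigl(\bF(\sqrt{y_1})^\times\bigr)\\
10&\Sigma(a)\,N\bigl(L(\sqrt y)^\times\bigr)\\
11&\Sigma(-1,a,k)
\end{array}
\]

\begin{lemma}\label{le:S}
We have $S(\Gamma)=S_0$, except in row \textup{11} when $k=c^2$ with $c\in\bF$. In that case $S(\Gamma)=\Sigma(-1,a,2c)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a self-equivalence. Since $\delta(\varphi^3)=\delta(\varphi)$, we may assume that $\varphi$ has order at most $2$ on $L$. In row 10 it is then $L$-linear and preserves degrees, and we are done.

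In the other rows we may write $L=\bF\times K$, $Q=Q_1\times Q'$ and $\varphi=(\varphi_1,\psi)$, renumbering the factors in row 8 if necessary. We first arrange that $\varphi_1$ preserves degrees. This is automatic in row 9.

In row 8, $\varphi$ fixes $g$. If it moves $h_1$, it interchanges $\bF j_1$ and $\bF ij_1$, so $a$ is a square and we may take $a=1$. Then $\Int(1+i_1,1+i_2,1)$ is a self-equivalence that moves $h_1$, and its value under $\delta$ is the square $4$. We compose $\varphi$ with it.

In row 11, $\varphi$ fixes $h_1=2h_2$. If it moves $g$, then $\psi(i_2)\in\bF si_2$, so $k=c^2$. Whenever $k=c^2$, put $e_\pm=\frac12(1\pm s/c)$ and
\[
u=(1+cj_1,\ e_++e_-j_2).
\]
Then $\Int u$ fixes $j$ and sends $i$ to $(cj_1i_1,\,si_2/c)$. So it is a self-equivalence taking $g$ to $g+2h_2$, and $\delta(\Int u)=2c$. We compose $\varphi$ with it if necessary.

It now suffices to prove that $\delta(\varphi)\in S_0$ when $\varphi_1$ preserves degrees. In that case $\delta(\varphi_1,1)\in S_0$. Write $i,j$ for the generators of $Q'$. Then $\psi$ preserves $Ki$, and it preserves or interchanges $Kj$ and $Kij$. In row 8 this holds because $h_2+h_3=h_1$ is fixed. Composing with conjugation by some of the $j_r$, we may assume that $\psi(i)=i$. By Lemmas \ref{le:delta} and \ref{le:sn}, $\delta(1,\psi)\in\Sigma(a,ky_1)$.

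Finally, $ky_1\in S_0$. In row 8 the element $k$ is a square. In row 9 both $k$ and $-y_1$ are norms from $\bF(\sqrt{y_1})$. In row 11 we have $ky_1=-1$.
\end{proof}

Combining these results with Proposition \ref{pr:lift} and Remark \ref{re:infinite} gives the classification.

\begin{theorem}\label{th:D}
The fine gradings on the forms of $D(2,1;\alpha)$ are those in Table \textup{\ref{ta:D}}. Two of them are equivalent if and only if the following conditions hold:
\begin{itemize}
\item[(i)] they lie in the same row;
\item[(ii)] there is an equivalence of the graded pairs $(L,\bF\sigma)$, respecting the decomposition $L=\bF\times K$ in row \textup{6}, under which the parameters are related as in Lemma \textup{\ref{le:param}};
\item[(iii)] in rows \textup{8--11}, once the graded data are identified, the brackets $\beta$ agree modulo the group $S(\Gamma)$ of Lemma \textup{\ref{le:S}}.
\end{itemize}
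The gradings in rows \textup{2, 3, 9} and \textup{10} are not fine over $\bF_s$. All the others remain fine over every field extension.
\end{theorem}

For the last assertion, note that the universal groups of these four rows do not occur over $\bF_s$, while the other rows are stable under extension of scalars.

\begin{remark}
Over $\bF_s$, rows 2 and 3 become coarsenings of row 1, and rows 9 and 10 become coarsenings of row 8. Their types are $(6,4,1)$, $(2,0,5)$, $(1,6,0,1)$ and $(0,0,1,2,0,1)$, respectively. All four occur over $\bQ$. For row 9 take $K=\bQ(\sqrt{-1})$ and $y=(\frac12,1+\sqrt{-1})$. For row 10 take $L=\bQ(\sqrt[3]2)$ and $y=\sqrt[3]2-1$.
\end{remark}

\section{Algebraically closed and real closed fields}\label{se:special}

\subsection{}
Let $\bF$ be algebraically closed. Each row for $F(4)$ and $G(3)$ gives one class. For $D(2,1;\alpha)$, rows 1 and 8 give one class each. So do rows 4, 7 and 11 if two of the $\sigma_r$ are equal, and row 5 if $\alpha$ is a primitive cube root of $1$. Row 6 gives one class for each orbit, under the stabilizer of $\bF\sigma$ in $S_3$, of pairs $\{r,r'\}$ with $\sigma_r\ne\sigma_{r'}$. In characteristic $3$ the superalgebra $\frosp(4|2)$ has $\sigma=(1,1,1)$, so there is no such pair.

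\begin{corollary}
The lists of fine gradings in \cite{DEM} hold over every algebraically closed field of characteristic not $2$, with one exception. In characteristic $3$, the superalgebra $D(2,1;1)=\frosp(4|2)$ has five fine gradings up to equivalence. Their universal groups are $\bZ^3$, $\bZ^2\times\bZ_2$, $\bZ\times\bZ_2^3$, $\bZ_4\times\bZ_2^2$ and $\bZ_4^2$.
\end{corollary}

\subsection{}
Every group $S(\Gamma)$ above contains $-1$. So over $\bR$ a fine grading is determined by its graded datum, and the scalar parameters can be taken to be $\pm1$.

For example, in row (v) for $F(4)$ the value $a=-1$ gives one class, on the split form. The value $a=1$ gives four classes, according to the number of negative $c_r$, with $U$ of signature $(7,0)$, $(5,2)$, $(3,4)$ and $(1,6)$. In row 8 of Table \ref{ta:D}, the value $a=-1$ gives one class, and $a=1$ gives the four sign choices for $y$, modulo the stabilizer of $\bR\sigma$. Row 11 gives $(k,a)=(1,1)$, $(1,-1)$ and $(-1,1)$. Rows 3, 9 and 10 do not occur. Substituting signs in the remaining rows gives the following.

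\begin{corollary}
Over $\bR$, or any real closed field, the equivalence classes of fine gradings are as follows. Forms are named by their even parts, except for those of $\frosp(4|2)$. A row is repeated once for each class it contains.
\begin{center}\small\upshape
\begin{tabular}{l|l|l}
&Form&Rows\\ \hline
$G(3)$&$\frsl_2\oplus\frg_2$, with $\frg_2$ split&i, ii\\
&$\frsl_2\oplus\frg_2$, with $\frg_2$ compact&ii\\ \hline
$F(4)$&$\frsl_2\oplus\frso_{4,3}$&i, ii, iii, iv, v, v\\
&$\frsl_2\oplus\frso_7$&ii, v\\
&$\frso_3\oplus\frso_{5,2}$&iii, iv, v\\
&$\frso_3\oplus\frso_{6,1}$&iv, v\\ \hline
$\alpha\in\bR\setminus\{1,-2,-\frac12\}$&$\frsl_2\oplus\frsl_2\oplus\frsl_2$&1, 6, 6, 6, 8, 8\\
&$\frsl_2\oplus\frso_3\oplus\frso_3$ (each of three forms)&6, 8\\ \hline
$\alpha\notin\bR$&$\frsl_2\oplus\frsl_2(\bC)$, $\sigma^3\notin\bR$&2, 6\\
&$\frsl_2\oplus\frsl_2(\bC)$, $\sigma^3\in\bR$&2, 5, 6\\ \hline
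$\alpha\in\{1,-2,-\frac12\}$&$\frosp(2,2|2)$&1, 4, 6, 7, 8, 8, 11\\
&$\frosp(3,1|2)$&4, 7, 11\\
&$\frosp(4,0|2)$&7, 8\\
&$\frosp^*(4|2)$&6, 8, 11
\end{tabular}
\end{center}
\end{corollary}

\section{Gradings up to isomorphism}\label{se:iso}

Fix a group $G$ and put $G_{[2]}=\{t\in G:2t=0\}$. Every $G$-grading on a form is induced from one of the fine gradings above. We now decide when two $G$-graded forms are isomorphic.

The first invariant is the $G$-graded datum, and its isomorphism class reduces to known invariants. A graded quadratic space $X$ is determined by the dimensions of its components and the isometry classes of the $X_t$ with $t\in G_{[2]}$. Graded Cayley algebras are classified in \cite[\S3]{EK18}. Over a given graded field $L_r$, a factor $\Mat_2(L_r)$ is determined by $\pm\deg E_{12}$ modulo the support of $L_r$. A graded division factor $Q_r$ is determined by the Brauer class of $\widehat Q_r$. Indeed, a presentation $(x,y)$ of $\widehat Q_r$ yields homogeneous generators of $Q_r$ with squares $\ell(x),\ell(y)$ and degrees $\pi(v(x)/2),\pi(v(y)/2)$.

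For a $G$-graded form $\frg$ and $(\lambda,t)\in\bF^\times\times G_{[2]}$, let $\frg^{\lambda,t}$ be obtained by multiplying the bracket of odd elements by $\lambda$ and adding $t$ to their degrees.

\begin{theorem}\label{th:iso}
Let $\frg$ be a $G$-graded form with graded datum $E$. Up to isomorphism, the $G$-graded forms with datum isomorphic to $E$ are the $\frg^{\lambda,t}$. Moreover, $\frg^{\lambda,t}\cong\frg$ if and only if $(\lambda,t)$ lies in the group generated by $\bF^{\times2}\times0$ and the following elements.
\begin{itemize}
\item[(i)] For $F(4)$: the pairs $(q(x),\deg x)$, with $x$ homogeneous and nonisotropic in $P$ or in $U$; and all of $\bF^\times\times0$ if one of these spaces has a nonzero homogeneous isotropic vector. For $G(3)$: the same, with $P$ alone.
\item[(ii)] For $D(2,1;\alpha)$: the pairs $\bigl(N(n(u)),\,d_r\deg u\bigr)$, with $u$ homogeneous and invertible in a factor $Q_r$. If $E$ has a graded automorphism $\varphi$ that acts on $L$ as a transposition, choose one and add the pair $\bigl(\ell(\xi),\pi(v(\xi)/2)\bigr)$, where $\xi\in\hF^\times$ represents the spinor norm of $\widehat\varphi$ on $\widehat Q$.
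\end{itemize}
\end{theorem}
\begin{proof}
The grading on $A(E)=\End(M)$ determines the one on $M$ up to a shift by some $t$. The bracket keeps degree $0$ precisely when $2t=0$. This gives the first assertion.

If $f$ implements a graded automorphism $\varphi$ of $E$, the line $\bF f$ is graded, so $f$ is homogeneous. Let $\lambda(f)$ be its multiplier. By Proposition \ref{pr:forms}, $\frg^{\lambda,t}\cong\frg$ if and only if $(\lambda,t)$ lies in the group formed by the pairs $(\lambda(f),\deg f)$. We evaluate these pairs on generators, using Lemma \ref{le:delta}.

The graded isometry group of $X=P$ or $U$ is the product of the groups $O(X_t)$, for $t\in G_{[2]}$, and one group $GL(X_g)$ for each pair $\{g,-g\}$ with $2g\ne0$. The group $GL(X_g)$ is connected, so it gives $\deg f=0$, and its spinor norm is the determinant. The group $O(X_t)$ is generated by reflections. Up to sign, the reflection in $x$ is implemented by $x\varpi$, where $\varpi$ spans the odd part of the center of $\Cl(X)$. The element $\varpi$ has degree $0$ and trivial spinor norm, so we get the pair $(q(x),t)$. If $X_t$ is isotropic, then $q(x)$ takes all values. Graded automorphisms of $\cC$ give the trivial pair. This proves (i).

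In (ii), the $L$-linear graded automorphisms are the products of the $\Int u$ with $u$ as in the statement, as was shown in \ref{ss:S}. Over $\bF_s$ such an automorphism is implemented by the tensor product of the $d_r$ components of $u$, which has degree $d_r\deg u$. Modulo squares, the pairs form a group of exponent at most $2$. So an automorphism that acts on $L$ with order $3$ gives the same pair as its cube, which is $L$-linear. Hence one transposition supplies the only missing generator. If $f$ implements it and $\pi(w)=\deg f$, then $fz^w$ implements $\widehat\varphi$ with multiplier $\lambda(f)z^{2w}$. By Lemma \ref{le:delta} over $\hF$, this multiplier equals $\xi$ modulo squares, which gives the stated pair.
\end{proof}

\end{document}
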